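# Levi reduction and simplicity of smooth modules over affine Kac–Moody algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Futorny, Guo, Xue and Zhao introduced a family of smooth modules over affine Lie algebras and decided their simplicity for $\widehat{\mathfrak{sl}}_2$. We give a complete criterion for a larger family, for every simple $\mathfrak g$ and with no regularity assumption. For regular leading terms we also treat twisted affine algebras and determine all submodules at the critical level. This includes the nondegenerate Whittaker modules of every affine type. The main tool is an isomorphism of categories which replaces an affine algebra by a Weyl algebra tensored with the affinization of a Levi subalgebra.

## 1. Known results and new results

We work over $\mathbb C$. Let $\mathfrak g$ be a simple Lie algebra with Cartan subalgebra $\mathfrak h$, roots $\Delta$, coroots $h_\alpha=[e_\alpha,e_{-\alpha}]$, normalized form $(\cdot|\cdot)$ and dual Coxeter number $h^\vee$. Put $\hat{\mathfrak g}=\mathfrak g[t^{\pm1}]\oplus\mathbb CK$.

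### Previous work

For $a+b\ge0$, let $\mathcal S_{a,b}$ be the subalgebra generated by $K$, $\mathfrak h[t]$, the $e_\alpha t^n$ with $n>a$, and the $e_{-\alpha}t^n$ with $n>b$, where $\alpha>0$. The variant $\mathcal S_\Sigma$ uses only simple roots, with a separate pair $(a,b)$ for each. The paper [FGXZ] studies the modules induced from characters $\varphi$ of these subalgebras. The best results I know are the following.

- For $\mathfrak{sl}_2$, the module is simple if and only if $\varphi(K)\neq-2$ and $\varphi(ht^{a+b+1})\ne0$. Under the second condition, the simple subquotients at level $-2$ are also determined [FGXZ].
- Adamović and Pedić Tomić [AP] realized these simple modules as Wakimoto modules, and conjectured simplicity of irregular Wakimoto modules in higher rank.
- For general $\mathfrak g$, the modules for $\mathcal S_{-1,b}$ and generalizations appear in [FR, CFRW]. Building on Fedorov [Fe], Sun [Su, Cor. 3.10] proved that the natural map from the module for $\mathcal S_{-1,b}$ to a Wakimoto module is an isomorphism exactly when the leading coefficient of $\varphi$ is regular.
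- For the finite-dimensional Takiff algebras, there are simplicity criteria in [Wi, CHZ] and a Levi reduction of category $\mathcal O$ in [CT].
- Nondegenerate Whittaker modules were treated for $A_1^{(1)}$ in [ALZ] and for $A_N^{(1)}$ in [CGLW].

### A complete criterion

Call $f:\Delta\to\mathbb Z$ *concave* if $f(\alpha+\eta)\le f(\alpha)+f(\eta)$ whenever $\alpha,\eta,\alpha+\eta\in\Delta$, and if
$$\bar f(\alpha):=f(\alpha)+f(-\alpha)\ge1\qquad(\alpha\in\Delta).$$
Then $\mathfrak s_f=\mathfrak h[t]\oplus\bigoplus_\alpha e_\alpha t^{f(\alpha)}\mathbb C[t]$ is a subalgebra of $\hat{\mathfrak g}$. For a character $\varphi$ of $\mathfrak s_f$, let $M_k(f,\varphi)$ be the induced module of level $k$. Let $r_\alpha\geq0$ be the least integer such that $\varphi(h_\alpha t^n)=0$ for all $n>r_\alpha$. Put
$$\mu=\varphi|_{\mathfrak h}-\tfrac12\sum_{\alpha\in\Delta}f(\alpha)\alpha .$$

**Theorem A.** *The module $M_k(f,\varphi)$ is simple if and only if all of the following hold:*

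1. *$k\ne-h^\vee$;*
2. *$\bar f(\alpha)=r_\alpha+1$ for all $\alpha\in\Delta$;*
3. *$\mu(h_\alpha)+2n(k+h^\vee)/(\alpha|\alpha)\notin\mathbb Z_{>0}$ for all $\alpha$ with $r_\alpha=0$ and all integers $n\ge f(\alpha)$.*

*If condition 2 holds, then at every level the submodule lattice of $M_k(f,\varphi)$ is that of a Verma module over the affinization of the Levi subalgebra with roots $\{\alpha:r_\alpha=0\}$.*

**Corollary 1.** *For $a,b\ge-1$ with $a+b\geq 0$, the module induced from a character $\varphi$ of $\mathcal S_{a,b}$ is simple if and only if $\varphi(K)\ne-h^\vee$ and $\varphi(h_\alpha t^{a+b+1})\ne0$ for all $\alpha$. In rank at least two, a module induced from a character of $\mathcal S_\Sigma$ is never simple.*

Together with [Su, Cor. 3.10], this proves [AP, Conjecture 1.1] whenever the leading coefficient is regular.

### Twisted algebras and the critical level

Let $\sigma$ be an automorphism of $\mathfrak g$ with $\sigma^m=1$. For $p\in\frac1m\mathbb Z$, let $\mathfrak g_p$ be its $e^{2\pi ip}$-eigenspace. Put
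$$\hat{\mathfrak g}^\sigma=\bigoplus_p\mathfrak g_pt^p\oplus\mathbb CK,\qquad[xt^p,yt^q]=[x,y]t^{p+q}+p\,\delta_{p+q,0}(x|y)K.$$
Every derived affine Kac–Moody algebra has this form [K, Ch. 8]. For $0<r\in\frac1m\mathbb Z$, an element $X\in\mathfrak g_{-r}$ defines a character $\chi(xt^p)=\delta_{p,r}(X|x)$ of $\hat{\mathfrak g}^\sigma_{\ge r}$.

Choose basic invariants $P_i\in S(\mathfrak g)^{\mathfrak g}$, of degrees $d_i+1$, which are $\sigma$-eigenvectors. By the Feigin–Frenkel theorem [Fr], the vertex algebra $V^{-h^\vee}(\mathfrak g)$ has central elements $S_i$ of conformal weight $d_i+1$ with PBW symbols $P_i$. Projecting to eigenspaces, we take the $S_i$ to be $\sigma$-eigenvectors. Their modes $S_{i,(n)}$ are indexed by the $n$ with $\sigma S_i=e^{2\pi in}S_i$.

**Theorem B.** *Let $X$ be regular semisimple, with centralizer $\mathfrak c$. Let $E$ be any simple module over $\mathfrak c_0\oplus\hat{\mathfrak g}^\sigma_{>0}$ on which $\hat{\mathfrak g}^\sigma_{\ge r}$ acts by $\chi$. Let $M$ be the induced $\hat{\mathfrak g}^\sigma$-module of level $k$.*

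1. *$M$ is simple if and only if $k\ne-h^\vee$.*
2. *If $k=-h^\vee$, then $\operatorname{End}M$ is the polynomial ring on the $S_{i,(n)}$ with $n<(r+1)d_i$. The map $I\mapsto IM$ is a bijection from ideals to submodules. The simple subquotients of $M$ are the pairwise nonisomorphic modules $M/IM$ with $I$ maximal.*

**Corollary 2.** *Both parts of Theorem B apply to the following modules.*

- *(a) $M_k(f,\varphi)$, when $\bar f\equiv r+1\ge2$ and $\varphi(h_\alpha t^r)\neq0$ for all $\alpha$.*
- *(b) The universal Whittaker module of any affine Kac–Moody algebra, twisted or untwisted, for a character of $\hat{\mathfrak n}_+$ that is nonzero on every Chevalley generator.*

Corollaries 1 and 2(a) extend both main theorems of [FGXZ] to every $\mathfrak g$. Theorems A and B follow from the categorical Theorem C below, which allows any $\sigma$, any $X$ and any level. It gives a proper reduction whenever $X$ is not nilpotent.

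**Sources of ideas.** Our filtration is a perturbation of the "true height" of [FGXZ] and of the filtration in [Fe, Su]. Splitting off a Weyl algebra after completion follows Losev [Lo]. Concave functions come from Bruhat–Tits theory, and the use of twisted Levi subalgebras is modelled on Yu's $p$-adic construction [Yu].

We often use the following standard consequence of Dixmier's lemma and the density theorem.

**(T)** If $\mathcal F$ is a simple $B$-module of countable dimension and $N$ is an $A$-module, then the submodules and endomorphisms of the $A\otimes B$-module $N\otimes\mathcal F$ are exactly those coming from $N$.

## 2. The reduction theorem

In §§2–3, $\mathfrak g$ is reductive, with a nondegenerate invariant symmetric form $(\cdot|\cdot)$. The level is any invariant symmetric form $\kappa$, replacing $k(\cdot|\cdot)$. The automorphism $\sigma$ preserves both forms, and $X\in\mathfrak g_{-r}$ is arbitrary.

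Let $\mathfrak l$ be the generalized kernel of $\operatorname{ad}X$, and let $\mathfrak m=\mathfrak l^\perp$. Both are $\sigma$-stable, and $\mathfrak l$ is a Levi subalgebra. Put
$$\omega(x,y)=(X|[x,y]),\qquad \kappa'(x,y)=\kappa(x,y)+\tfrac12\operatorname{tr}_{\mathfrak m}(\operatorname{ad}x\operatorname{ad}y)\quad(x,y\in\mathfrak l).$$
Then $\omega(\mathfrak l,\mathfrak m)=0$, and $\omega$ is nondegenerate on $\mathfrak m$.

Let $U$ be the enveloping algebra of $\hat{\mathfrak g}^\sigma$ at level $\kappa$. In terms of the *modes* $x_p=xt^p-\delta_{p,r}(X|x)$, its relations are
$$[x_p,y_q]=[x,y]_{p+q}+p\,\delta_{p+q,0}\,\kappa(x,y)+\delta_{p+q,r}\,\omega(x,y).\tag{1}$$

Let $\mathfrak a$ be the vector space $\mathfrak g=\mathfrak l\oplus\mathfrak m$, with the usual bracket on $\mathfrak l$ and with $\mathfrak m$ central. Extend $\kappa'$ by zero to $\mathfrak a$. Define $U'$, with generators $x'_p$, by the relations (1) for $(\mathfrak a,\kappa',\omega)$. Thus
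$$U'\cong U_{\kappa'}(\hat{\mathfrak l}^\sigma)\otimes\mathcal W,$$
where $\mathcal W$ is the Weyl algebra generated by the modes of $\mathfrak m$.

Let $\mathcal C$ be the category of $U$-modules in which, for each vector $v$, there is an $n$ such that $v$ is killed by

- every mode of index $\ge n$, and
- every product of $n$ modes of indices $\ge r$.

These are the smooth modules on which $\hat{\mathfrak g}^\sigma_{\geq r}$ has generalized eigencharacter $\chi$. Define $\mathcal C'$ in the same way for $U'$.

Put $\epsilon=1/(2m)$ and $c=r-\epsilon$. Give $x_p$ the *weight* $p-c$, and extend weights additively to monomials. A mode has positive weight if $p\ge r$, and negative weight otherwise. Since $2c\ge r>0$, reordering a monomial by (1) never produces terms of lower weight.

A *good filtration* of a module $M$ is a decreasing exhaustive filtration $(F^dM)_{d\in\epsilon\mathbb Z}$ such that
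$$F^dM=0\quad(d>0),\qquad x_pF^dM\subset F^{d+p-c}M.$$

**Lemma 1.** *A module lies in $\mathcal C$ (or $\mathcal C'$) if and only if it has a good filtration.*

*Proof.* A good filtration clearly gives both vanishing conditions. Conversely, let $v\in M\in\mathcal C$. The modes of index $\ge r$ span a Lie algebra, and for $n\geq r$ those of index $\ge n$ span an ideal in it. So every monomial of large weight in modes of index $\geq r$ kills $v$. Moving these modes to the right, we see that every monomial of large weight kills $v$. Now let $F^dM$ consist of the vectors killed by all monomials of weight $>-d$, including the empty monomial when $d>0$. ∎

**Theorem C.** *There is an isomorphism of categories $\mathcal C\cong\mathcal C'$ which is the identity on underlying vector spaces and linear maps. The two actions on a module $M$ have the same good filtrations, and each of these satisfies*
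$$(x_p-x'_p)F^dM\subset F^{d+p-c+\epsilon}M.\tag{2}$$

We prove this in §3. First we record a consequence for induced modules.

Let $\mathfrak k$ be a graded subspace of the span of the modes which contains all modes of index $\ge r$. Assume that $\mathfrak k+\mathbb C1$ is a Lie subalgebra both in $U$ and, after priming, in $U'$. Let $E$ be a module over one of these Lie algebras, with $1$ acting as the identity and modes of index $\ge r$ acting as zero. Write $\operatorname{Ind}E$ or $\operatorname{Ind}'E$ for the induced module.

Applying the monomials of weight $\ge d$ to $E$ defines the *standard* good filtration of the induced module. By reordering, it suffices to use ordered monomials in a homogeneous basis of a complement to $\mathfrak k$.

**Lemma 2.** *If $M=\operatorname{Ind}E$ and $E$ is stable under the primed action of $\mathfrak k$, then $M=\operatorname{Ind}'E$. The same holds with the two actions exchanged.*

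*Proof.* The standard filtration of $M$ is good for $U'$, so $x'_pE=0$ for $p\ge r$. Hence there is a natural map $\operatorname{Ind}'E\to M$. By (2), it sends an ordered monomial of weight $d$, applied to $e\in E$, to the corresponding unprimed expression modulo $F^{d+\epsilon}M$. It is therefore bijective on associated graded spaces. Both filtrations vanish for $d>0$, so it is bijective. ∎

## 3. Proof of Theorem C

We show that the parabolic Wakimoto homomorphism becomes an isomorphism after a suitable completion. There may be no $\sigma$-stable parabolic subalgebra with Levi factor $\mathfrak l$, so we then correct this isomorphism to make it commute with $\sigma$.

### 3.1. Two vertex algebras

Let $R=\mathbb C[u^{\pm1/m}]$ be the commutative vertex algebra with derivation $d/du$ and automorphism $\sigma u^s=e^{-2\pi is}u^s$. Let $\tilde{\mathfrak g}=\mathfrak g\oplus\mathbb C\zeta$ be the central extension given by $\omega$. Set $\sigma\zeta=e^{2\pi ir}\zeta$, and put $\zeta$ in the radical of $\kappa$. Using the universal affine vertex algebra of $\tilde{\mathfrak g}$, define
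$$V=\bigl(V^\kappa(\tilde{\mathfrak g})\otimes R\bigr)/(\zeta-u^{-r-1}).$$
Define $V'$ in the same way from $(\mathfrak a,\kappa',\omega)$.

Fix a $\sigma$-eigenbasis of $\mathfrak g$. By the PBW theorem, both $V$ and $V'$ have a basis of ordered monomials
$$x^1_{(-n_1)}\cdots x^j_{(-n_j)}u^s\qquad(n_i\ge1).\tag{3}$$
The elements $x+(X|x)u^{-r-1}$ satisfy the usual current relations, and they identify $V$ with $V^\kappa(\mathfrak g)\otimes R$.

Recall that a $\sigma$-twisted module has fields $Y(a,z)=\sum_pa_{(p)}z^{-p-1}$, with $Y(\mathbf 1,z)=1$. For an eigenvector $a$, the index $p$ satisfies $\sigma a=e^{2\pi ip}a$. The remaining axiom is that, for $n\in\mathbb Z$,
$$\sum_{j\ge0}\binom pj(a_{(n+j)}b)_{(p+q-j)}=\sum_{j\ge0}(-1)^j\binom nj\Bigl(a_{(p+n-j)}b_{(q+j)}-(-1)^nb_{(q+n-j)}a_{(p+j)}\Bigr).\tag{4}$$

Twisted modules over a universal affine vertex algebra are the same as smooth modules of that level over the twisted affine Lie algebra [Li]. Also, $Y(u^s,z)=z^s$ defines a one-dimensional twisted $R$-module. Consequently:

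> Smooth $U$-modules are the same as twisted $V$-modules with $Y(u^s,z)=z^s$, via $x_{(p)}=x_p$.

The same holds for $U'$ and $V'$.

### 3.2. Completion

Give the monomial (3) the weight $s-\sum_i(n_i+c)$. Let $F^wV$ be the span of the monomials of weight $\ge w$.

**Lemma 3.** *Let $M$ be either $V$ itself or a $U$-module with a good filtration. Then*
$$a_{(p)}F^dM\subset F^{d+w+p+1}M\qquad(a\in F^wV).\tag{5}$$
*The same holds for $V'$ and $U'$.*

*Proof.* Say that $a$ has order $\ge w$ if the inclusion in (5) holds for all $p$ and $d$.

First, $u^s$ has order $\ge s$, and $x\in\mathfrak g$ has order $\ge-1-c$. For $U$-modules this follows from the definitions. On $V$, the operator $(u^s)_{(n)}$ is multiplication by a multiple of $u^{s+n+1}$. Moreover
$$[x_{(n)},y_{(n')}]=[x,y]_{(n+n')}+n\delta_{n+n',0}\kappa(x,y)+\omega(x,y)(u^{-r-1})_{(n+n')}.$$
Since $2c\ge r$, reordering again never lowers weight. This gives the assertion for $V$.

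Now let $a,b$ be $\sigma$-eigenvectors of orders $\ge w$ and $\geq w'$. We claim that $a_{(n)}b$ has order $\ge w+w'+n+1$. It vanishes for large $n$, so we use descending induction on $n$. Apply (4), with integral $p,q$ if $M=V$. Every term except the $j=0$ term on the left shifts the filtration by at least $w+w'+n+p+q+2$. Hence that term does too, which proves the claim.

Applying the claim repeatedly to (3) proves the lemma. ∎

In particular, all products $a_{(n)}b$ extend continuously to $\hat V=\varprojlim V/F^wV$ and to $\hat V'$. We regard these completions simply as complete filtered spaces with a family of bilinear products. An *isomorphism* between them means a linear bijection that preserves all products, maps each $F^w$ onto $F^w$, and is the identity on $R$.

### 3.3. The Wakimoto homomorphism

Choose a Cartan subalgebra $\mathfrak h\subset\mathfrak l$ and opposite parabolic subalgebras $\mathfrak l\oplus\mathfrak n$ and $\mathfrak l\oplus\mathfrak n_-$. Consider the $\beta\gamma$-system generated by $\beta_\alpha,\gamma^\alpha$ for $\alpha\in\Delta(\mathfrak n)$. These have $\mathfrak h$-weights $\alpha$ and $-\alpha$, and $\beta_{\alpha(0)}\gamma^\eta=\delta_{\alpha\eta}$. Put $\gamma=\sum\gamma^\alpha e_\alpha$.

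We use the parabolic Wakimoto homomorphism of Feigin and Frenkel [Fr, §6.3, Thm. 6.3.1]. It is a vertex algebra homomorphism
$$\mathsf w:V^\kappa(\mathfrak g)\to\beta\gamma\otimes V^{\kappa'}(\mathfrak l)$$
which preserves $\mathfrak h$-weights and lifts the action of $\mathfrak g$ on the open subset $LN$ of $N_-\backslash G$. Write $b(y)$ for the currents of $\mathfrak l$. In exponential coordinates on $N$, it has the form
$$\mathsf w(x)=\sum_\alpha\beta_{\alpha(-1)}A^\alpha_x(\gamma)+b\bigl((e^{\operatorname{ad}\gamma}x)_{\mathfrak l}\bigr)+\sum_\alpha B_{x,\alpha}(\gamma)\,\partial\gamma^\alpha.\tag{6}$$
Here $A^\alpha_x$ and $B_{x,\alpha}$ are polynomials, and $\sum_\alpha A_x^\alpha(0)e_\alpha=x_{\mathfrak n}$. For $h\in\mathfrak h$,
$$\mathsf w(h)=b(h)-\sum_\alpha\alpha(h)\,\beta_{\alpha(-1)}\gamma^\alpha.\tag{7}$$

The spaces $\mathfrak n$ and $\mathfrak n_-$ are complementary Lagrangians in $(\mathfrak m,\omega)$. Choose $e^\alpha\in\mathfrak n_-$ with $\omega(e_\alpha,e^\eta)=\delta_{\alpha\eta}$. In $V'$, the elements
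$$\beta_\alpha=e_\alpha,\qquad\gamma^\alpha=u^{r+1}e^\alpha,\qquad b(y)=y+(X|y)u^{-r-1}$$
satisfy the defining relations of $\beta\gamma\otimes V^{\kappa'}(\mathfrak l)$. We obtain a homomorphism $\Phi_1:V\to V'$ that fixes $R$, with
$$\Phi_1(x)=\mathsf w(x)-(X|x)u^{-r-1}.$$

We have $\gamma^\alpha\in F^\epsilon$, $\partial\gamma^\alpha\in F^{\epsilon-1}$, and $-r-1+2\epsilon=-1-c+\epsilon$. So (5) and (6) give, modulo $F^{-1-c+\epsilon}V'$,
$$\Phi_1(x)\equiv x_{\mathfrak n}+x_{\mathfrak l}+u^{-r-1}(X|[\gamma,x])=x_{\mathfrak n}+x_{\mathfrak l}+\sum_\alpha\omega(e_\alpha,x)e^\alpha=x.$$
By (5), $\Phi_1$ therefore sends each monomial (3) to the same monomial plus terms of higher weight. Hence it extends to an isomorphism $\hat V\to\hat V'$. Its associated graded map commutes with $\sigma$.

### 3.4. Making the isomorphism equivariant

For filtered linear maps, write $\Psi\equiv_j\Psi'$ if $\Psi-\Psi'$ raises the filtration by at least $j\epsilon$. Suppose $\Phi_j:\hat V\to\hat V'$ is an isomorphism with
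$$\sigma^i\Phi_j\sigma^{-i}\equiv_j\Phi_j\quad\text{for all }i.$$
This holds for $j=1$.

The automorphisms $g_i=\sigma^i\Phi_j\sigma^{-i}\Phi_j^{-1}$ satisfy $g_i\equiv_j1$. So $D_i=\log g_i$ converges and kills $R$. It is a derivation of every product. Indeed, modulo any $F^w$, the identity $g_i^N(a_{(n)}b)=(g_i^Na)_{(n)}(g_i^Nb)$ is polynomial in $N$, and we may differentiate it at $N=0$. Therefore
$$\Phi_{j+1}=\exp\Bigl(\frac1m\sum_{i=0}^{m-1}D_i\Bigr)\Phi_j$$
is again an isomorphism. We have $\Phi_{j+1}\equiv_j\Phi_j$. Since $2j\geq j+1$, we also have
$$\Phi_{j+1}\equiv_{j+1}\frac1m\sum_{i=0}^{m-1}\sigma^i\Phi_j\sigma^{-i}.$$
The right side commutes with $\sigma$, so the induction continues.

The limit $\Phi=\lim\Phi_j$ is a $\sigma$-equivariant isomorphism, and
$$\Phi(x)\equiv x\pmod{F^{-1-c+\epsilon}\hat V'}\qquad(x\in\mathfrak g).\tag{8}$$
If $\Phi_1$ is already equivariant, then $\Phi=\Phi_1$.

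### 3.5. Passing to modules

Let $M\in\mathcal C'$, with a good filtration. By (5), for fixed $p$ and $v\in M$, the map $a\mapsto a_{(p)}v$ vanishes on $F^wV'$ for large $w$. So it extends continuously to $\hat V'$. The extension does not depend on the chosen filtration, and it still satisfies (5). In particular, $a_{(p)}v=0$ for large $p$.

Identity (4) also extends. If $a\in F^w\hat V'$, $b\in F^{w'}\hat V'$ and $v\in F^dM$, then every term of (4) sends $v$ into $F^{d+w+w'+n+p+q+2}M$, independently of $j$. Thus replacing $a$ and $b$ by sufficiently close eigenvectors in $V'$ changes no term.

Since $\Phi$ is equivariant and fixes $R$, the fields $Y(\Phi(a),z)$ make $M$ a twisted $V$-module with $Y(u^s,z)=z^s$. So $M$ is a $U$-module. By (5) and (8), the estimate (2) holds. Hence the filtration is good for $U$, and $M\in\mathcal C$.

A $U'$-linear map commutes with all modes of $V'$, hence with all modes of $\hat V'$. It is therefore $U$-linear.

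The same construction with $\Phi^{-1}$ gives a functor in the other direction. The two functors are mutually inverse, because a twisted module structure is determined by the generating fields and its continuous extension is unique. This proves Theorem C. ∎

## 4. Proof of Theorem A

For the induction, we allow $\mathfrak g$ to be any Levi subalgebra containing $\mathfrak h$ in the original simple algebra, at any level $\kappa$. Write $M_\kappa(\mathfrak g,f,\varphi)$ for the induced module.

A functional on $\mathfrak s_f$ is a character exactly when it kills all root vectors and all $h_\alpha t^n$ with $n\ge\bar f(\alpha)$. In particular, $\bar f(\alpha)\ge r_\alpha+1$. Fix an integer $r\ge0$ such that $\varphi(\mathfrak ht^n)=0$ for $n>r$.

For roots $\alpha_1,\dots,\alpha_j$ with $j\ge1$ and sum $\eta$, we have
$$\sum_i f(\alpha_i)\ge f(\eta)\ \text{ if }\eta\in\Delta,\qquad\sum_i f(\alpha_i)\ge1\ \text{ if }\eta=0.\tag{9}$$
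To see this, induct on $j$. If $\eta=0$, apply the first inequality to $\alpha_2+\dots+\alpha_j=-\alpha_1$. If $\eta\in\Delta$, then $(\eta|\alpha_i)>0$ for some $i$. So $\eta-\alpha_i$ is a root or zero, and the induction hypothesis applies to the remaining terms.

By (9) and Farkas' lemma, there is a rational $\xi\in\mathfrak h$ with
$$\tilde f(\alpha):=f(\alpha)+\alpha(\xi)>0\qquad(\alpha\in\Delta).$$
The function $\tilde f$ also satisfies (9).

### Step 1. If $\max\bar f>r+1$, the module is not simple

Choose $\alpha$ with $\bar f(\alpha)$ maximal and, subject to this, with $\tilde f(\alpha)$ maximal. Suppose that $\eta$ and $\alpha+\eta$ are roots and $f(\alpha+\eta)=f(\alpha)+f(\eta)$. Then
$$\bar f(\alpha+\eta)=f(\alpha)+f(\eta)+f(-\alpha-\eta)\ge\bar f(\alpha),\qquad\tilde f(\alpha+\eta)>\tilde f(\alpha),$$
contradicting the choice of $\alpha$.

So lowering $f(\alpha)$ by one gives a concave function $f_1$ with $\bar f_1(\alpha)>r$. The character $\varphi$ extends to $\mathfrak s_{f_1}$. Hence $M_\kappa(\mathfrak g,f_1,\varphi)$ is a proper nonzero quotient.

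### Step 2. Reduction when $\bar f\le r+1$ and $r\ge1$

Define $X\in\mathfrak h$ by $(X|h)=\varphi(ht^r)$. Take $\sigma=e^{2\pi i\operatorname{ad}\xi}$, and use the notation of §§2–3. For $\alpha\in\Delta(\mathfrak n)$ we have $r_\alpha=r$, so $\bar f(\alpha)=r+1$.

Restrict $f$ to $\Delta(\mathfrak l)$, and define a character $\varphi'$ for $\mathfrak l$ by
$$\varphi'|_{\mathfrak h}=\varphi|_{\mathfrak h}-\sum_{\alpha\in\Delta(\mathfrak n)}f(\alpha)\alpha,\qquad\varphi'(ht^n)=\begin{cases}\varphi(ht^n),&0<n<r,\\0,&n\ge r.\end{cases}$$

**Claim.** *The modules $M_\kappa(\mathfrak g,f,\varphi)$ and $M_{\kappa'}(\mathfrak l,f,\varphi')$ have isomorphic submodule lattices.*

*Proof.* Identify $U$ with the untwisted enveloping algebra by
$$e_\alpha t^n=(e_\alpha)_{n+\alpha(\xi)},\qquad ht^n=h_n+\delta_{n,0}\kappa(\xi,h)+\delta_{n,r}(X|h).$$
Since $\omega|_{\mathfrak l}=0$, we make the analogous identification for $\mathfrak l$ using primed modes and $\kappa'$, omitting the last term.

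Let $\mathfrak k$ be spanned by the $h_n$ with $n\ge0$ and the $(e_\alpha)_p$ with $p\ge\tilde f(\alpha)$. It contains every mode of index $\ge r$, because $\tilde f(\alpha)=\bar f(\alpha)-\tilde f(-\alpha)<r+1$.

On the roots of $\mathfrak m$ we have $\bar f=r+1$. So the modes of $\mathfrak m$ inside and outside $\mathfrak k$ form dual systems of annihilation and creation operators for $\mathcal W$. Let $\mathcal F$ be the corresponding simple Fock module. Then
$$M:=M_{\kappa'}(\mathfrak l,f,\varphi')\otimes\mathcal F=\operatorname{Ind}'\mathbb Cv,$$
where $v$ is the product of the two generators. By Theorem C, Lemma 2 and (T), it suffices to show that $\mathfrak s_f\subset U$ acts on $v$ by $\varphi$.

Here $r$ is an integer and $\mathsf w$ preserves $\mathfrak h$-weights. So $\Phi_1$ is equivariant, and $\Phi=\Phi_1$.

Let $\operatorname{ord}(a)$ be the lowest exponent of $z$ in $Y(a,z)v$. The conditions on $v$ give
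$$\operatorname{ord}\gamma^\alpha\ge r+1-\tilde f(-\alpha)=\tilde f(\alpha),\qquad\operatorname{ord}b(e_\eta)\ge-\tilde f(\eta),\qquad\operatorname{ord}b(h)\ge-r-1.$$
These bounds add for products of commuting fields. For a monomial $\Gamma=\gamma^{\alpha_1}\cdots\gamma^{\alpha_j}$, put $|\Gamma|=\sum_i\tilde f(\alpha_i)$. Identity (4), with $n=-1$ and $p=\tilde f(\eta)$, gives
$$Y(\beta_{\eta(-1)}\Gamma,z)v=\sum_{i\ge0}\beta_{\eta(p-1-i)}z^{i-p}\,Y(\Gamma,z)v-pz^{-1}Y\Bigl(\frac{\partial\Gamma}{\partial\gamma^\eta},z\Bigr)v.\tag{10}$$

By (6), (10) and $\mathfrak h$-weights, the contributions to $Y(\Phi(e_\alpha),z)v$ are of two kinds.

- Some have order at least $|\Gamma|-\tilde f(\eta)$, where $\eta=\alpha+\sum\alpha_i$ is a root. By (9), this is at least $-\tilde f(\alpha)$.
- The others come from $b(h)$, from $\partial\gamma$, or from the last term of (10). They have order at least $|\Gamma|-r-1$, where $\sum\alpha_i=-\alpha$. Then $-\alpha\in\Delta(\mathfrak n)$. By (9), the order is at least $\tilde f(-\alpha)-r-1=-\tilde f(\alpha)$.

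Thus $(e_\alpha)_pv=0$ for $p\ge\tilde f(\alpha)$.

Next, (7) and (10) give, for $n\ge0$,
$$h_nv=h'_nv+\delta_{n,0}\sum_{\alpha\in\Delta(\mathfrak n)}\tilde f(\alpha)\alpha(h)\,v.$$
Since $(\kappa'-\kappa)(\xi,h)=\sum_{\alpha\in\Delta(\mathfrak n)}\alpha(\xi)\alpha(h)$, this says that $ht^nv=\varphi(ht^n)v$. ∎

The reduction lowers $r$ by one and preserves the following data:

- the numbers $r_\alpha$ for $\alpha\in\Delta(\mathfrak l)$;
- the restriction to $\mathfrak l$ of the form $\kappa+\frac12(\text{Killing form})$;
- the numbers $\mu(h_\alpha)$ for $\alpha\in\Delta(\mathfrak l)$.

For the last point, let $\mu'$ be the weight attached to $(\mathfrak l,f,\varphi')$. Then $\mu-\mu'=\frac{r+1}2\sum_{\alpha\in\Delta(\mathfrak n)}\alpha$, which vanishes on the coroots of $\mathfrak l$.

### Step 3. The case $r=0$ and $\bar f\equiv1$

Now $0<\tilde f<1$. So $\mathfrak s_f+\mathbb CK$ is the Borel subalgebra attached to the alcove containing $\xi$, and the induced module is a Verma module. It is the tensor product of a Fock module for the centre of $\mathfrak g$ and Verma modules for the simple factors.

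The finite part of the Weyl vector $\hat\rho$ of this Borel subalgebra is $-\frac12\sum f(\alpha)\alpha$. Indeed, this is true for the fundamental alcove. Crossing a wall raises one value $f(\alpha)$ by one and lowers $f(-\alpha)$ by one, and this changes both sides by $-\alpha$.

By Kac and Kazhdan [KK], an affine Verma module of highest weight $\Lambda$ is simple exactly when its level is noncritical and $\Lambda+\hat\rho$ takes no positive integer value on a positive real coroot. Omitting the degree derivation makes no difference, since the Sugawara construction supplies it at noncritical level.

In our situation $\kappa+\frac12(\text{Killing form})=(k+h^\vee)(\cdot|\cdot)$. So the value of $\Lambda+\hat\rho$ on the coroot of $e_\alpha t^n$ is
$$\mu(h_\alpha)+2n(k+h^\vee)/(\alpha|\alpha).$$
The Fock module of a nonzero centre is simple exactly when $k\ne-h^\vee$. By (T), the tensor product is simple exactly when conditions 1 and 3 hold.

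### Conclusion

If condition 2 holds, Step 2 applies repeatedly until Step 3 is reached. The roots that remain are those with $r_\alpha=0$.

Suppose instead that $\bar f(\alpha)>r_\alpha+1$ for some $\alpha$. This root survives every reduction with $r>r_\alpha$. So Step 1 applies at the latest when $r=r_\alpha$, and the module is not simple. This proves Theorem A. ∎

**Proof of Corollary 1.** We have $\mathcal S_{a,b}=\mathfrak s_f+\mathbb CK$ for the concave function $f$ equal to $a+1$ on positive roots and $b+1$ on negative roots. Here $\bar f=a+b+2\ge2$. Thus condition 2 is the stated nonvanishing, and it makes condition 3 empty.

For $\mathcal S_\Sigma$, the function $f$ is additive on positive roots and on negative roots. If the rank is at least two, the highest root $\theta$ and the simple roots $\alpha_i$ satisfy
$$\bar f(\theta)\ge\sum_i\bar f(\alpha_i)>\max_i(r_{\alpha_i}+1)\ge r_\theta+1.$$
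So condition 2 fails. ∎

The restriction $a,b\ge-1$ loses no new modules. If, say, $a<-1$, spectral flow carries $\mathcal S_{a,b}$ to $\mathcal S_{-1,b'}$ with $b'=b+(a+1)\operatorname{ht}\theta$. For $b'\le0$ the induced module is a Verma module, a vacuum module or one-dimensional.

## 5. Proof of Theorem B

Here $\mathfrak l=\mathfrak c$ is abelian and $\kappa'=(k+h^\vee)(\cdot|\cdot)$. Let $\mathfrak k$ be spanned by the zero modes of $\mathfrak c_0$ and all modes of positive index. Then $M=\operatorname{Ind}E$.

The modes complementary to $\mathfrak k$ have weight $\le-c$. So $F^{\epsilon-c}M=E$ in the standard filtration. By (2), $E$ is stable under the primed action of $\mathfrak k$, and Lemma 2 gives $M=\operatorname{Ind}'E$.

If $E_1\subset E$ is stable under the primed action, the same argument in $\operatorname{Ind}'E_1\subset M$ shows that it is stable under the unprimed action. Hence $E$ is simple for the primed action too.

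The primed modes of $\mathfrak c$ of index $\ge0$ commute with the primed action of $\mathfrak k$, so they act on $E$ by scalars. Thus $E$ is simple over the Weyl algebra generated by the modes of $\mathfrak m$ with $0<p<r$. Let $\mathcal F$ be the Fock module for the remaining modes of $\mathfrak m$. Then
$$M=(E\otimes\mathcal F)\otimes\mathcal P,$$
where $E\otimes\mathcal F$ is a simple $\mathcal W$-module and $\mathcal P$ is a Fock module for $\hat{\mathfrak c}^\sigma$. As a vector space, $\mathcal P$ is the polynomial ring in the primed modes of $\mathfrak c$ of negative index.

If $k\ne-h^\vee$, then $\mathcal P$ is simple, and so is $M$ by (T).

Let $k=-h^\vee$. Then the primed modes of $\mathfrak c$ commute. By (T), $\operatorname{End}M=\mathcal P$ and submodules correspond to ideals. The simple $\mathcal P$-modules are the quotients by maximal ideals. This proves everything except the description of the generators of $\mathcal P$.

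View $S_i$ in $V$, by replacing each current by $x+(X|x)u^{-r-1}$. A monomial in $j$ currents of conformal weight $d_i+1$ lies in $F^{-(d_i+1)-jr}V$. Apart from the symbol $P_i$, the monomials of $S_i$ have $j\le d_i$. Since $r\ge2\epsilon$, Taylor expansion of $P_i$ at $X$ gives
$$T_i:=u^{(r+1)d_i}S_i\equiv P_i(X)u^{-r-1}+h^i\pmod{F^{-1-c+\epsilon}V},\qquad h^i=dP_i(X).$$
As $X$ is regular, the $h^i$ form a basis of $\mathfrak c$ [Ko]. Each $h^i$ has the same $\sigma$-eigenvalue as $T_i$.

The mode $T_{i,(p)}=S_{i,(p+(r+1)d_i)}$ is an endomorphism of $M$, hence an element of $\mathcal P$. Let $p<0$, and apply this mode to $E$, using the standard filtration of $\operatorname{Ind}'E$. By (2) and (5), the difference $T_{i,(p)}-(h^i)'_p$ is a combination of monomials of weight $>p-c$. All variables of $\mathcal P$ have negative weight, so these monomials involve only modes of index $>p$.

The change of variables is therefore unitriangular. Hence the $T_{i,(p)}$ with $p<0$ freely generate $\mathcal P$. These are the $S_{i,(n)}$ with $n<(r+1)d_i$. ∎

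**Proof of Corollary 2.** (a) Use $\sigma$ and $X$ from Step 2 of §4. Then $X$ is regular. Since $\tilde f>0$, induction in stages gives $M_k(f,\varphi)=\operatorname{Ind}E$ for a module $E$ over $\mathfrak h\oplus\hat{\mathfrak g}^\sigma_{>0}$, on which $\hat{\mathfrak g}^\sigma_{\ge r}$ acts by $\chi$.

Inducing the same $E$ at a noncritical level $k_1$ gives a module $M_{k_1}(f,\varphi_1)$, where $\varphi_1$ differs from $\varphi$ only on $\mathfrak h$. This module is simple by Theorem A. So $E$ is simple, and Theorem B applies.

(b) Choose $\sigma$ giving the principal grading [K, Ch. 8], and let $r=1/m$. Then $\hat{\mathfrak n}_+=\hat{\mathfrak g}^\sigma_{\ge r}$. The Whittaker character corresponds to $X=\sum c_iF_i$, where the $F_it^{-r}$ are the negative Chevalley generators and all $c_i\ne0$. The algebra $\mathfrak g_0$ is abelian. The weights of the $F_i$ span $\mathfrak g_0^*$ and satisfy a linear relation with positive coefficients.

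We recall why $X$ is regular semisimple. Its Jordan components $X_s,X_n$ lie in $\mathfrak g_{-r}$. If $X_n\ne0$, the Jacobson–Morozov theorem in the centralizer of $X_s$ gives $h$ with $[h,X_s]=0$ and $[h,X_n]=2X_n$. Projecting, we may take $h\in\mathfrak g_0$. Then every $F_i$ has $h$-eigenvalue $0$ or $2$, and some has eigenvalue $2$. This contradicts the positive relation, so $X$ is semisimple.

Its centralizer $\mathfrak c$ satisfies $\mathfrak c_0=0$, because the weights span $\mathfrak g_0^*$. A finite-order automorphism of a nonzero semisimple Lie algebra has nonzero fixed points. Hence $[\mathfrak c,\mathfrak c]=0$, and $X$ is regular. Theorem B now applies with $E=\mathbb C_\chi$. ∎

## References

- [ALZ] D. Adamović, R. Lü, K. Zhao, *Whittaker modules for the affine Lie algebra $A_1^{(1)}$*, Adv. Math. 289 (2016).
- [AP] D. Adamović, V. Pedić Tomić, *Irreducibility of certain $\widehat{\mathfrak{sl}}_2$-modules of Wakimoto type*, SIGMA 22 (2026), 052.
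- [CFRW] D. Calaque, G. Felder, G. Rembado, R. Wentworth, *Wild orbits and generalised singularity modules: stratifications and quantisation*, arXiv:2402.03278.
- [CGLW] H. Chen, L. Ge, Z. Li, L. Wang, *Classical Whittaker modules for the affine Kac–Moody algebras $A_N^{(1)}$*, Adv. Math. (2024).
- [CHZ] F. Chen, X. Huang, R. Zhou, *Parabolic induction for Takiff algebras and character formulas in Chari's category $\widetilde{\mathcal O}$*, arXiv:2610.02787.
- [CT] M. Chaffe, L. Topley, *Category $\mathcal O$ for truncated current Lie algebras*, Canad. J. Math. (2024).
- [Fe] R. Fedorov, *Irregular Wakimoto modules and the Casimir connection*, Selecta Math. 16 (2010).
- [FGXZ] V. Futorny, X. Guo, Y. Xue, K. Zhao, *Smooth representations of affine Kac–Moody algebras*, Adv. Math. 481 (2025), 110559; arXiv:2404.03855.
- [FR] G. Felder, G. Rembado, *Singular modules for affine Lie algebras, and applications to irregular WZNW conformal blocks*, arXiv:2012.14793.
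- [Fr] E. Frenkel, *Langlands Correspondence for Loop Groups*, Cambridge Univ. Press, 2007.
- [K] V. Kac, *Infinite Dimensional Lie Algebras*, 3rd ed., Cambridge Univ. Press, 1990.
- [KK] V. Kac, D. Kazhdan, *Structure of representations with highest weight of infinite-dimensional Lie algebras*, Adv. Math. 34 (1979).
- [Ko] B. Kostant, *Lie group representations on polynomial rings*, Amer. J. Math. 85 (1963).
- [Li] H. Li, *Local systems of twisted vertex operators, vertex operator superalgebras and twisted modules*, Contemp. Math. 193 (1996).
- [Lo] I. Losev, *Quantized symplectic actions and W-algebras*, J. Amer. Math. Soc. 23 (2010).
- [Su] J. Sun, *Irregular modules, quantum isomonodromy, and the irregular KZ–BPZ correspondence*, arXiv:2612.06809.
- [Wi] B. Wilson, *Highest-weight theory for truncated current Lie algebras*, J. Algebra 336 (2011).
- [Yu] J.-K. Yu, *Construction of tame supercuspidal representations*, J. Amer. Math. Soc. 14 (2001).
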